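\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\newtheorem*{cabletheorem}{Theorem~\ref{thm:cable}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\slmax}{\overline{sl}}

\title{Quasipositivity and symplectic surfaces in knot traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether a link that attains the slice-Bennequin bound must be quasipositive. We do not settle it. We prove that quasipositivity follows from two weaker kinds of symplectic data. First, a symplectic surface in the trace of a stabilized Legendrian link can be cut down to a symplectic surface in the $4$-ball, however many times it runs over the handles. In particular, for such knots, symplectically shake slice implies ribbon. Second, a $(p,-1)$ cable of a component that bounds a symplectic disk can be deleted along with that component. We also give two reformulations of the open problem.
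\end{abstract}

\maketitle

\section{Introduction}

The boundary of a Legendrian ribbon attains the Bennequin bound, and Baker and Onaran \cite{BO} discuss conjectural converses to this fact. For link types in the standard contact $S^3$, Iida and Suzuki have since shown that a link attaining the Bennequin bound is strongly quasipositive \cite{IS}. The four-dimensional counterpart of their theorem is open.

Call a transverse link in $(S^3,\xi_{std})$ {\em quasipositive} if it is transversely isotopic to the closure of a product of conjugates of positive Artin generators. By work of Rudolph \cite{Rud83} and Boileau--Orevkov \cite{BoOr}, these are exactly the transverse links that bound symplectic surfaces in the round ball. For a link type $\mathcal L$, let $\slmax(\mathcal L)$ be its maximal self-linking number. Let $\chi_4(\mathcal L)$ be the largest Euler characteristic of a smooth oriented surface in $B^4$, without closed components, that it bounds. The slice-Bennequin inequality says $\slmax(\mathcal L)\le-\chi_4(\mathcal L)$ \cite{Rud93}, and quasipositive links attain equality.

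\begin{conj}[{see \cite[Problem 1.70]{K3}}]\label{conj:sharp}
If $\slmax(\mathcal L)=-\chi_4(\mathcal L)$, then $\mathcal L$ has a quasipositive representative.
\end{conj}

Breen and Zupan prove this for knots that bound star-shaped ribbon disks \cite{BZ}. We set out to decide Conjecture~\ref{conj:sharp} and did not succeed. The results below are partial. They start from a symplectic surface, not merely a smooth one, but that surface lies in the wrong $4$-manifold or has the wrong boundary.

\medskip

Throughout, a {\em weak filling} of a closed connected contact $3$-manifold $(M,\xi)$ is a compact connected symplectic manifold $(W,\omega)$ with oriented boundary $M$ and $\omega|_\xi>0$. A {\em symplectic surface} in $W$ is a compact, properly embedded surface $G$ with $\omega|_G>0$ whose boundary, possibly empty, is positively transverse to $\xi$.

\subsection{Surfaces in traces}

Let $L=L_1\cup\dots\cup L_k$ be an oriented Legendrian link in $(M,\xi)$, and let $K=K_1\cup\dots\cup K_k$ be its positive transverse push-off. Any standard neighborhood of $L_i$ contains a solid torus $N_i=S^1\times D^2$ with core $K_i$ on which
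\[ \xi=\ker(d\theta+\rho\,d\varphi),\qquad 0\le\rho\le 2. \]
Here $(\sqrt\rho,\varphi)$ are polar coordinates on $D^2$, and $\partial_\theta$ gives the contact framing of $L_i$.

For $a=1,2$, let $Y_a$ be the contact manifold obtained by deleting $\{\rho<1/a\}$ from each $N_i$ and collapsing the orbits of $\partial_\theta-a\partial_\varphi$ on $\{\rho=1/a\}$. These are admissible transverse surgeries. The manifold $Y_1$ is Legendrian surgery on $L$, and $Y_2$ is Legendrian surgery on the link obtained by stabilizing each $L_i$ once negatively \cite{BE}. The cores of the new solid tori in $Y_2$, oriented as positive transverse knots, are the {\em dual knots}. We frame them by the meridians $\partial_\varphi$ of $K$.

For non-negative integers $w=(w_1,\dots,w_k)$, let $K^w$ consist of $w_i$ distinct orbits of $\partial_\theta-2\partial_\varphi$ in $N_i\cap\{\rho<1/2\}$, for each $i$. This is a transverse link of parallel copies of the $K_i$ with the surgery framing. It is well defined up to transverse isotopy.

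\begin{maintheorem}
Let $(W,\omega)$ be a weak filling of $Y_2$ in which the framed dual knots bound disjoint smooth framed disks $\Delta_1,\dots,\Delta_k$. Let $G\subset W$ be a symplectic surface whose boundary $T$ lies outside the surgery tori. Suppose each component of $G$ has non-negative algebraic intersection with each $\Delta_i$, and put $w_i=G\cdot\Delta_i$.

Then $(M,\xi)$ has a weak filling $W^\circ$ with $\chi(W^\circ)=\chi(W)-k$ in which $T\cup K^w$ bounds a symplectic surface. This surface is diffeomorphic to $G$ with $\sum w_i$ open disks removed.
\end{maintheorem}

Only algebraic intersection numbers appear in the hypothesis. Now take $(M,\xi)=(S^3,\xi_{std})$, and let $X$ be the smooth trace obtained by attaching $2$-handles to $B^4$ along $K$ with framings $tb(L_i)-2$.

\begin{cor}\label{cor:trace}
Let $T$ be a transverse link disjoint from the $N_i$, with $T\cup K^w$ non-empty. The following are equivalent.
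\begin{itemize}
\item[(a)] $T\cup K^w$ is quasipositive.
\item[(b)] For some symplectic form on $X$ that weakly fills $Y_2$, the link $T$ bounds a symplectic surface whose components have non-negative algebraic intersection with the cocores, with totals $w$.
\end{itemize}
\end{cor}

Smoothly, a generator of $H_2$ of a knot trace can be represented by a surface of genus smaller than the slice genus \cite{Akb,Pic}. This does not happen for symplectic surfaces in $X$.

\begin{cor}\label{cor:shake}
Let $L$ be a knot. Suppose the positive generator of $H_2(X)$ is represented by a closed connected surface of genus $g$ that is symplectic for some form weakly filling $Y_2$. Then $K$ is quasipositive and has slice genus $g$. If $g=0$, then $K$ is ribbon.
\end{cor}

Legendrian surgery on a non-loose link may be fillable. Since weakly fillable manifolds are tight \cite{Eli90}, the case $G=\emptyset$ restricts such fillings.

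\begin{cor}
If $(M,\xi)$ is overtwisted, then the framed dual knots do not bound disjoint smooth framed disks in any weak filling of $Y_2$. \qed
\end{cor}

\begin{remark}
The closest earlier result we know is that of Christian and Menke \cite{CM}. For a knot stabilized with {\em both} signs, they show that every exact filling of the surgery is obtained by attaching a handle to an exact filling of $M$. With one sign some hypothesis is needed; see Section~\ref{sec:examples}.

Our tools are known ones. Handles along transverse links are due to Gay \cite{Gay}. We attach one to create a sphere of square $-1$ and then apply Seiberg--Witten theory, as in proofs of Bennequin-type inequalities in the manner of \cite{LM}. Removing a disk from a filling appears in \cite{CET,MT}. What we add is the use of a holomorphic sphere as a replacement cocore that meets $G$ minimally.
\end{remark}

\subsection{Deleting a cable}

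Let $C$ be a transverse knot in $(S^3,\xi_{std})$. Choose a neighborhood $N(C)$ with contact form $d\theta+\rho\,d\varphi$, where $0\le\rho\le\rho_0<1$ and $\partial_\theta$ gives the Seifert framing. For $p\ge1$, let $C_p$ be an orbit of $p\partial_\theta-\partial_\varphi$ on a torus $\{\rho=\rho_1\}$ with $0<\rho_1<\rho_0$. This is a transverse $(p,-1)$ cable of $C$.

\begin{cabletheorem}
Let $T$ be a transverse link disjoint from $N(C)$. Suppose $T\cup C\cup C_p$ bounds a symplectic surface in $B^4$ that has a disk component with boundary $C$. Then $T$ is non-empty and quasipositive.
\end{cabletheorem}

The surface for $T$ is obtained by capping $C_p$ with a disk that runs $p$ times {\em backwards} along the disk bounded by $C$. We make it symplectic by inflation in the sense of Lalonde and McDuff \cite{McD98}.

\subsection{The slice-Bennequin bound}

Conjecture~\ref{conj:sharp} is stronger than it looks. Following Feller, Lewark and Lobb \cite{FLL}, a knot is {\em squeezed} if it is a slice of a genus-minimizing connected cobordism between a positive and a negative torus knot. The next statement is a quick consequence of Orevkov's theorem on connected sums \cite{Ore}.

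\begin{prop}\label{prop:equiv}
\leavevmode
\begin{itemize}
\item[(i)] Conjecture~\ref{conj:sharp} is equivalent to the following statement. If $\mathcal L$ bounds a generically immersed oriented surface $F\to B^4$ with no closed components, only negative double points, and $-\chi(F)=\slmax(\mathcal L)$, then $\mathcal L$ has a quasipositive representative.
\item[(ii)] Conjecture~\ref{conj:sharp} for knots is equivalent to the statement that every squeezed knot with $\slmax=2\tau-1$ has a quasipositive representative.
\end{itemize}
\end{prop}

The simplest case we could not decide concerns the boundary of a Legendrian ribbon.

\begin{question}\label{ques:annulus}
Let $R(L)$ be the ribbon of a Legendrian knot in $(S^3,\xi_{std})$, disjoint from a transverse link $T$. If $T\cup\bdry R(L)$ is quasipositive, is $T$ quasipositive?
\end{question}

Here $\bdry R(L)$ can be capped by the reversed annulus without changing the Euler characteristic or the self-linking number. The proof of Theorem~\ref{thm:cable} does not carry over, since it gains area from the winding of $C_p$ about $C$ and this cap has no such winding.

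\section{Weak fillings and symplectic surfaces}

We refer to \cite{MS} for pseudoholomorphic curves. We use the following published results.

\begin{itemize}
\item[(F1)] A symplectic $4$-manifold that agrees with standard $\R^4$ outside a compact set is a blow-up of $\R^4$. If it is minimal, it is symplectomorphic to $\R^4$ by a map that is standard at infinity (Gromov, McDuff; see \cite[Section 9.4]{MS}).
\item[(F2)] Weinstein $2$-handles can be attached to a weak filling along any Legendrian link, and every weak filling embeds symplectically in a closed symplectic $4$-manifold \cite{Eli04,Etn04}.
\item[(F3)] In a closed symplectic $4$-manifold with $b^+>1$, a smoothly embedded sphere of square $-1$ is homologous, up to sign, to an embedded symplectic sphere \cite{Tau,Li}.
\item[(F4)] The class of an embedded symplectic sphere of square $-1$ in a closed symplectic $4$-manifold is represented by a connected union of $J$-holomorphic spheres for every tame $J$. For a dense set of $J$ it is represented by an embedded $J$-holomorphic sphere \cite{McD90}.
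\end{itemize}

\subsection{Collars and toric coordinates}

The first lemma is Eliashberg's collar construction \cite{Eli04}, with a surface carried along.

\begin{lemma}\label{lem:collar}
Let $G$ be a symplectic surface in a weak filling $(W,\omega)$ of $(M,\ker\alpha)$. Let $N\subset M$ be a compact set near which $\omega|_M$ is exact. Then $\omega$ extends over $W\cup([0,\infty)\times M)$, and after a small isotopy near $\bdry G$ the surface $G$ extends symplectically, so that for $t$ at least some $t_0$:
\begin{itemize}
\item $\omega=\eta+d(t\alpha)$, where $\eta$ is a closed $2$-form on $M$ that vanishes on $N$;
\item $G$ is the cylinder over $\bdry G$;
\item truncating at $t$ gives a weak filling.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\omega_M=\omega|_M$. Since $\alpha\wedge\omega_M>0$, there is a collar of $\bdry W$ on which $\omega=\omega_M+d(t\alpha)$. Choose a $1$-form $\beta$ on $M$ with $d\beta=\omega_M$ near $N$. Extend $\omega$ by $\omega_M-d(\kappa\beta)+d(t\alpha)$, where $\kappa(t)$ increases from $0$ to $1$. The square of this form is
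\[ 2\,dt\wedge(\alpha-\kappa'\beta)\wedge(\omega_M-\kappa\,d\beta+t\,d\alpha). \]
It is positive if $\kappa'$ is small and $\kappa$ vanishes until $t$ is large. For small $\kappa'$ the cylinder over $\bdry G$ is symplectic. For large $t$ we have $\alpha\wedge(\eta+t\,d\alpha)>0$, where $\eta=\omega_M-d\beta$.

It remains to round the corner between $G$ and the cylinder. Let $u$ be the positive tangent to $\bdry G$ and let $v$ be an outward tangent to $G$. Both $\omega(v,u)$ and $\omega(\partial_t,u)$ are positive. The same holds for convex combinations of $v$ and $\partial_t$, so the corner can be rounded symplectically.
\end{proof}

\begin{lemma}\label{lem:ball}
Suppose $T$ bounds a non-empty symplectic surface $G$ in a weak filling $W$ of $(S^3,\xi_{std})$ with $\chi(W)=1$. Then $G$ has no closed components, and $T$ bounds a symplectic surface diffeomorphic to $G$ in the round ball. In particular $T$ is quasipositive.
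\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:collar} with $N=S^3$ and the standard contact form. By (F1) the result is a blow-up of $\R^4$, and there are no exceptional spheres since $\chi(W)=1$. So it is standard $\R^4$, with the surface conical at infinity. Intersect with a large ball. Exactness rules out closed components, and \cite{BoOr} gives the last claim.
\end{proof}

Suppose $\alpha=d\theta+\rho\,d\varphi$ and $\omega=d(t\alpha)$ on some region. With $(x,y)=(t,t\rho)$ we have
\[ \omega=dx\wedge d\theta+dy\wedge d\varphi. \]
We describe invariant subsets by their images in the $(x,y)$-plane. Along a boundary edge on which $x-ay$ is constant, the orbits of $\partial_\theta-a\partial_\varphi$ are collapsed. Along an edge on which $y$ is constant, the orbits of $\partial_\varphi$ are collapsed. Symplectic cutting \cite{Ler} creates new edges.

Consider the hypersurface over a graph $x=g(y)$, oriented as the boundary of $\{x\le g(y)\}$. For $\lambda=d\theta+\rho(y)\,d\varphi$ we compute
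\[ \lambda\wedge d\lambda=\rho'\,d\theta\wedge dy\wedge d\varphi,\qquad \lambda\wedge\omega=(1-\rho g')\,d\theta\wedge dy\wedge d\varphi. \]
Hence $\ker\lambda$ is a positive contact structure on which $\omega$ is positive exactly when
\begin{equation}\label{eq:convex}
\rho'>0\qquad\text{and}\qquad \rho\,g'<1.
\end{equation}
Suppose the graph ends transversely on an edge. Then $\lambda$ descends to a smooth contact form there provided it vanishes on the collapsed circles. This means $\rho=1/a$ on an edge of the first kind and $\rho=0$ on an edge of the second kind.

\subsection{Proof of main theorem}

\begin{theorem}\label{thm:main}
Let $(W,\omega)$ be a weak filling of $Y_2$ in which the framed dual knots bound disjoint smooth framed disks $\Delta_1,\dots,\Delta_k$. Let $G\subset W$ be a symplectic surface whose boundary $T$ lies outside the surgery tori. Suppose each component of $G$ has non-negative algebraic intersection with each $\Delta_i$, and put $w_i=G\cdot\Delta_i$.

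Then $(M,\xi)$ has a weak filling $W^\circ$ with $\chi(W^\circ)=\chi(W)-k$ in which $T\cup K^w$ bounds a symplectic surface. This surface is diffeomorphic to $G$ with $\sum w_i$ open disks removed.
\end{theorem}

\begin{proof}
We close up each $\Delta_i$ to a sphere of square $-1$, replace that sphere by a holomorphic one, and then remove it.

\medskip
{\em Step 1: closing up the disks.}
Apply Lemma~\ref{lem:collar} with $N$ the union of the surgery tori and $\alpha=d\theta+\rho\,d\varphi$ on $N$. Over each surgery torus the end of the filling is the toric region
\[ x\ge t_0,\qquad x/2\le y\le 2x. \]
The surface $G$ misses these regions. Fix $c>t_0$ and cut each of them along $x-y=c$, keeping $x-y\le c$. The discarded set lies in $\{x\ge 2c,\ y<x\}$, so the cut stays inside the region. Truncate at some $t_1>2c$ and call the result $Z$.

On the boundary segment $x=t_1$, $t_1-c\le y\le 2t_1$, choose $\rho(y)$ with $\rho'>0$, equal to $1$ at the lower end and to $y/t_1$ near the upper end. By \eqref{eq:convex}, $Z$ is a weak filling of $Y_1$. Smoothly, $Z$ is $W$ with $k$ two-handles attached, so $\chi(Z)=\chi(W)+k$.

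The new edges carry symplectic disks $D_1,\dots,D_k$, disjoint from $G$. Their boundaries are the positively transverse cores of the surgery tori of $Y_1$, framed by $\partial_\theta-2\partial_\varphi$. Write $D=\bigcup D_i$.

The cylinder over the $i$th dual knot now closes up at the vertex $(2c,c)$. Together with $\Delta_i$ it forms a smooth sphere $S_i$. Since $\Delta_i$ induces the framing $\partial_\varphi$, the normal bundle of $S_i$ is that of a toric sphere whose edge and two neighboring edges have inward normals $(-1,2)$, $(0,1)$ and $(-1,1)$. As $(0,1)+(-1,1)=(-1,2)$, its square is $-1$. Thus
\[ S_i\cdot S_j=-\delta_{ij},\qquad S_i\cdot D_j=\delta_{ij},\qquad S_i\cdot G=w_i. \]
Put $A=\max_i|\omega(S_i)|$.

\medskip
{\em Step 2: confining holomorphic curves.}
Choose a contact form $\alpha'$ on $Y_1$, with Reeb field $R$, for which $\bdry(G\cup D)$ consists of closed Reeb orbits. Extend $Z$ and $G\cup D$ by Lemma~\ref{lem:collar}, and write $Z_\ell$ for the truncation at $t=\ell$.

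On the end, let $J$ be independent of $t$, with $J\partial_t=R$ and with $J$ restricting to a $d\alpha'$-compatible structure on the contact planes. For $v=a\partial_t+bR+u$ with $u\in\ker\alpha'$ we have
\[ d(t\alpha')(v,Jv)=a^2+b^2+t|u|^2, \]
while $|\eta(v,Jv)|$ is bounded by a constant multiple of $(|a|+|b|+|u|)\,|u|$. So for $t$ at least some $t_2>0$, the surface $G\cup D$ is cylindrical and $\omega\ge\frac12 d(t\alpha')$ on complex lines.

Suppose a closed connected holomorphic curve $\Sigma$ crosses the whole neck $[t_2,\ell]\times Y_1$. For regular values $t$, let $m(t)$ be the integral of $\alpha'$ over the level set of $\Sigma$, oriented as the boundary of the part below. Then $m\ge0$, and $m$ is non-decreasing by Stokes' theorem.

By the monotonicity lemma, the $d(t\alpha')$-area of $\Sigma$ in $[t_2,t_2+1]\times Y_1$ is at least a constant $a_0>0$ independent of $\Sigma$ and $\ell$. By Stokes' theorem again, $m(t)\ge a_0/(t_2+1)$ for regular $t>t_2+1$. The $\omega$-area of $\Sigma$ is therefore at least
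\[ \frac12\int_{t_2+1}^{\ell} m(t)\,dt\ \ge\ \frac{(\ell-t_2-1)\,a_0}{2(t_2+1)}. \]
Fix $\ell$ so that this exceeds $A$.

\medskip
{\em Step 3: the holomorphic spheres.}
Attach Weinstein $2$-handles to $Z_\ell$ so that the result has $b^+>1$ and its boundary is a rational homology sphere. Embed this in a closed symplectic manifold $\bar Z$ by (F2). Attaching $2$-handles is injective on $H_2$, so the Mayer--Vietoris sequence shows that $H_2(Z_\ell;\Q)\to H_2(\bar Z;\Q)$ is injective.

Extend $J$ from the neck to a tame almost complex structure on $\bar Z$ that makes $G\cup D$ holomorphic. Choose it generically away from $G\cup D$ and the neck. No closed curve lies in the neck, where $J$ is tamed by an exact form. Hence every simple $J$-holomorphic sphere is either regular or a closed component of $G$.

By (F3) and (F4), for some sign $\epsilon$ the class $\epsilon[S_i]$ is represented by a connected union $E_i$ of $J$-holomorphic spheres. It meets $S_i$ because $S_i\cdot S_i\ne0$, and its area is at most $A$. By Step 2 it lies in the interior of $Z_\ell$, where it also represents $\epsilon[S_i]$ rationally. No component of $E_i$ lies in the disk $D_i$. Positivity of intersections gives $\epsilon=E_i\cdot D_i\ge0$, so $\epsilon=1$.

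We claim that $E_i$ is an embedded sphere. Since $S_i\cdot E_i=-1$, the simple sphere $B$ underlying some component of $E_i$ has $S_i\cdot B<0$. By hypothesis $B$ is not a component of $G$, so it is regular and persists under small changes of $J$. By (F4) we can make such a change so that $[S_i]$ has an embedded holomorphic representative. Positivity of intersections then forces $[B]=[S_i]$. Comparing areas gives $E_i=B$, and the adjunction formula shows that $E_i$ is embedded.

It follows that the $E_i$ are pairwise disjoint, that $E_i$ meets $D$ in a single transverse point of $D_i$, and that $E_i$ meets $G$ positively with total multiplicity $w_i$. A small perturbation of $E_i$ makes these last intersections transverse and positive. By \cite[Lemma 2.3]{Gom}, local isotopies of $G$ and $D$ make all the intersections symplectically orthogonal.

\medskip
{\em Step 4: removing the spheres.}
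Apply Lemma~\ref{lem:collar} to $Z_\ell$ and $G\cup D$, now with $N$ the surgery tori of $Y_1$ and $\alpha=d\theta+\rho\,d\varphi$ on $N$. Over the $i$th torus the new end is the region $x\ge t_3$, $x\le y\le2x$, and $D_i$ lies over the edge $y=x$.

By the symplectic neighborhood theorem, these toric coordinates extend over a neighborhood of $D_i\cup E_i$. The framing of $D_i$ found in Step 1, together with $E_i\cdot E_i=-1$, shows that the model is a neighborhood of the first two edges of the polygon
\[ y\ge x,\qquad 2y-x\ge b_1,\qquad y\ge b_2. \]
The constants $b_2<b_1<t_3$ are fixed by the areas of $D_i$ and $E_i$. The disk $D_i$ lies over the first edge and $E_i$ over the second. Since
\[ \omega=d(2y-x)\wedge d(-\theta)+dy\wedge d(2\theta+\varphi), \]
the disks on which $y$ and $2\theta+\varphi$ are constant are the symplectic normal disks to $E_i$. After a further small local isotopy, $G$ meets a smaller neighborhood of $D_i\cup E_i$ in exactly $w_i$ of these disks.

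Fix $t_4>t_3$ and a small $\delta>0$. On $[b_2,2t_4]$ let $g$ be obtained by rounding the two corners of
\[ \min\{\,2y-b_1-\delta,\ \ y-\delta,\ \ t_4\,\}, \]
keeping $0\le g'\le2$. For small $\delta$ the set $\{g(y)<x\le t_4\}$ lies in our coordinates and is a regular neighborhood of $D_i\cup E_i$. Truncate the filling at $t_4$, delete this set for each $i$, and call the result $W^\circ$.

Choose $\rho(y)$ with $\rho'>0$ so that $\rho(b_2)=0$, so that $\rho<1/2$ wherever $g'\ne0$, and so that $\rho=y/t_4$ near $y=2t_4$. Then \eqref{eq:convex} holds. The graph of $g$ carries a solid torus with meridian $\partial_\varphi$ and contact form $d\theta+\rho\,d\varphi$, where $0\le\rho\le2$. This is $N_i$, attached to its complement in the original way. So $W^\circ$ is a weak filling of $(M,\xi)$.

Each deleted set has Euler characteristic $2$ and is attached along a solid torus. Hence $\chi(W^\circ)=\chi(Z)-2k=\chi(W)-k$.

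Finally, $G\cap W^\circ$ is $G$ with $\sum w_i$ disks removed. Its new boundary circles are orbits of $\partial_\theta-2\partial_\varphi$, oriented by that vector field. They lie where $g'=2$, and so in $\{\rho<1/2\}$. Thus the boundary is $T\cup K^w$.
\end{proof}

\subsection{Traces in the standard sphere}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
Assume (b). Apply Theorem~\ref{thm:main} with the cocores as the disks $\Delta_i$. As $\chi(X)=1+k$, we get $\chi(W^\circ)=1$, and Lemma~\ref{lem:ball} gives (a).

Assume (a), and take a symplectic surface in the ball bounded by $T\cup K^w$. Apply Lemma~\ref{lem:collar}, so that the end over $N_i$ is $x\ge t_0$, $0\le y\le2x$. Beyond $x=t_0+1$, replace the cylinder over each component of $K^w$ by the annulus through that circle on which $y$ and $2\theta+\varphi$ are constant. These annuli are disjoint and symplectic, and the corners are rounded as in Lemma~\ref{lem:collar}.

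Cut along $x-2y=c$ for some $c>t_0+2$, keeping $x-2y\le c$. This attaches a $2$-handle with framing $tb(L_i)-2$ whose cocore lies over the new edge. Each annulus closes up to a disk that meets the cocore once positively. Truncate at a large value of $t$. Taking $\rho=1/2$ on the new edge in \eqref{eq:convex} shows that the result weakly fills $Y_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shake}]
Take $T=\emptyset$ and $w=1$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:ball}, $K$ is quasipositive and bounds a symplectic surface of genus $g$ in the round ball. Hence $sl(K)=2g-1$, and the slice-Bennequin inequality shows that the slice genus is $g$. If $g=0$, a quasipositive braid for $K$ gives a ribbon disk.
\end{proof}

\subsection{Cables of slice components}

\begin{theorem}\label{thm:cable}
Let $T$ be a transverse link disjoint from $N(C)$. Suppose $T\cup C\cup C_p$ bounds a symplectic surface in $B^4$ that has a disk component with boundary $C$. Then $T$ is non-empty and quasipositive.
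\end{theorem}

\begin{proof}
Write the surface as $V\sqcup G$, where $V$ is the disk. Apply Lemma~\ref{lem:collar}, so that the end over $N(C)$ is $x\ge t_0$, $0\le y\le\rho_0x$. There $V$ lies over the edge $y=0$, and $G$ is swept out by the circles $\{\theta+p\varphi=\mathrm{const}\}$ over the ray $y=\rho_1x$.

The disk $V$ induces the Seifert framing on $C$. So the toric coordinates extend along $V$ to a tube
\[ U=\{x\ge x_0,\ 0\le y\le\varepsilon\}, \]
where the orbits of $\partial_\theta$ are collapsed along $x=x_0$. Take $\varepsilon$ so small that $U$ is disjoint from $G$.

Replace the part of the ray beyond $x=t_0+1$ by the following path, with its corner rounded. First descend vertically to $y=\varepsilon$. Then follow a graph $x=g(y)$ down to the vertex $(x_0,0)$. Here $x_0<g\le t_0+1$ for $y>0$, the function $g$ is constant near $\varepsilon$, and $g(y)=x_0+\gamma y^p$ near $0$ for a small $\gamma>0$.

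Let $F$ be the resulting surface, swept out by the same circles over the new path. Near the vertex, use the coordinates $z_1=\sqrt{2(x-x_0)}\,e^{i\theta}$ and $z_2=\sqrt{2y}\,e^{i\varphi}$. There $F$ is the graph of a constant multiple of $\bar z_2^{\,p}$. So $F$ is smooth and embedded, and after truncating at $t=t_0+2$ its boundary is $T$.

Choose a smooth function $h\ge1$ on $[0,\varepsilon]$ with $h>pg'$ that equals $1$ near both endpoints. Define
\[ \omega'=dx\wedge d\theta+h(y)\,dy\wedge d\varphi \]
on $U$, and $\omega'=\omega$ elsewhere. This form is symplectic. On the part of the boundary inside $U$ we have $\alpha\wedge\omega'=h\,d\theta\wedge dy\wedge d\varphi>0$. So $\omega'$ is a weak filling form on the ball.

Over a path $(x(s),y(s))$, the value of $\omega'$ on the tangent to the path and on $p\partial_\theta-\partial_\varphi$ is $p\dot x-h\dot y$, where $h=1$ outside $U$. This is positive on the ray because $\rho_1<p$. It is positive on the vertical segment and on the rounded corner. On the graph it equals $(h-pg')(-\dot y)>0$. The rest of $F$ misses $U$.

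Hence $F$ is symplectic for $\omega'$, and Lemma~\ref{lem:ball} completes the proof.
\end{proof}

\subsection{Reformulations of the conjecture}

Orevkov showed that a connected sum of links has a quasipositive representative if and only if both summands do \cite{Ore}. Recall also that $\slmax(\mathcal L\#\mathcal L')\ge\slmax(\mathcal L)+\slmax(\mathcal L')+1$.

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
(i) The immersed statement contains the conjecture. For the converse, suppose $F$ has $d$ negative double points. For each one, delete from $B^4$ a small ball about it, together with a neighborhood of an arc in $F$ joining that ball to $\bdry F$.

What remains is a ball containing an embedded surface of Euler characteristic $\chi(F)-d$. Its boundary $\mathcal L'$ is a connected sum of $\mathcal L$ with $d$ positive Hopf links. Since the positive Hopf link has $\slmax=0$, we get $\slmax(\mathcal L')\ge-\chi(F)+d$. So $\mathcal L'$ attains the slice-Bennequin bound. The conjecture makes $\mathcal L'$ quasipositive, and Orevkov's theorem then applies to $\mathcal L$.

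(ii) Let $\mathcal K$ be squeezed with $\slmax(\mathcal K)=2\tau(\mathcal K)-1$. A genus-minimizing cobordism between a positive and a negative torus knot has genus equal to the difference of their $\tau$-invariants. So there is a positive torus knot $P$ and a cobordism of genus $\tau(\mathcal K)+g(P)$ from $\mathcal K$ to $-P$.

Thus $\mathcal K\#P$ bounds a surface of that genus, while $\slmax(\mathcal K\#P)\ge2\tau(\mathcal K)+2g(P)-1$. The conjecture for knots and Orevkov's theorem show that $\mathcal K$ is quasipositive.

Conversely, suppose $\slmax(\mathcal K)=2g_4(\mathcal K)-1$. Then $\tau(\mathcal K)=g_4(\mathcal K)$ by \cite{Pla}. Insert positive crossings in a braid realizing $\slmax(\mathcal K)$ until its closure is a positive torus knot $P$. This gives a cobordism from $P$ to $\mathcal K$ of genus $g(P)-g_4(\mathcal K)$.

Continue by a punctured slice surface to the unknot, and then by a genus one cobordism to the negative trefoil. The total genus is $g(P)+1$, which is minimal. So $\mathcal K$ is squeezed, and the statement about squeezed knots applies to it.
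\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The smooth disks are needed}

Let $L$ be the negative stabilization of the standard Legendrian unknot. Then $Y_2$ is a universally tight contact structure on the lens space $L(4,1)$. It is filled by a rational homology ball \cite{McD90}. For this filling the conclusion of Theorem~\ref{thm:main} would give a weak filling of $(S^3,\xi_{std})$ with Euler characteristic $0$, contradicting (F1). So the hypothesis on the dual knots cannot be dropped.

\subsection{The cabling slope is needed}

Consider the disjoint complex curves $\{z_2=0\}$ and $\{z_1z_2^{\,p}=1\}$ in a large ball in $\C^2$. The first is a disk bounded by an unknot $C$. The second is an annulus whose boundary consists of $C_p$ and a transverse unknot $T$ with $sl(T)=-1$. This is the simplest instance of Theorem~\ref{thm:cable}.

Now replace the second curve by $\{z_1^2z_2=1\}$. One of its boundary components is the $(1,-2)$ cable of $C$. The other is the closure of the $2$-braid $\sigma_1^{-1}$, which has $sl=-3$ and is not quasipositive. So Theorem~\ref{thm:cable} fails if $(1,-1)$ is replaced by $(1,-2)$.

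\end{document}
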